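\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[a4paper,left=30mm,right=30mm,top=35mm,bottom=35mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\begin{center}
{\LARGE A short proof of the fractional-diffusion-advection\\[2mm] limit of a kinetic model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1cm

\noindent{\bf Abstract.} By a theorem of Aceves-S\'anchez and Schmeiser, a velocity jump model with a
fat-tailed equilibrium and a weak directional bias has a fractional diffusion equation with advection as
its macroscopic limit. A short, self-contained proof is given, which covers the three cases of the theorem
at once. The bias is treated as a source term in the unbiased equation, whose solutions decay like
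$t^{-1/\alpha}$ when the data have zero density. Both the uniform bound and the limit are then read off
from one geometric series. The convergence turns out to be strong, and the vector field causing the bias
needs no regularity.

\vskip 1cm

\section{Introduction}

We are concerned with the behavior, for $\eps\to0$, of the solution $f_\eps(x,v,t)$ of
\begin{equation}\label{kinetic}
  \eps^\alpha\partial_t f_\eps+\eps v\cdot\nabla_x f_\eps=Q_0(f_\eps)+\eps^{\alpha-1}Q_1(f_\eps)\,,
  \qquad f_\eps(t=0)=f^{in}\,,
\end{equation}
where $x,v\in\R^N$ and $t>0$. Writing $\rho_f=\int f\dd v$ for the density and $j_f=\int vf\dd v$ for the
flux of $f$, the two collision operators are
$$
  Q_0(f)=\rho_fM-f\,,\qquad Q_1(f)=M\int\Phi(v,v',c)f'\dd v'-\sigma f\,,\qquad
  \sigma:=\int\Phi(v',v,c)M'\dd v'\,.
$$
Here $f'=f(v')$, integrals without limits extend over $\R^N$, and $c=c(x,t)$ is a given vector field, such
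that $\Phi(v,v',c(x,t))$ is measurable. The equilibrium $M(v)>0$ is a rotationally symmetric probability
density with
\begin{equation}\label{tail}
  M(v)=\gamma|v|^{-N-\alpha}\quad\mbox{for }|v|\ge1\,,\qquad 1<\alpha<2\,,\quad\gamma>0\,.
\end{equation}
One may think of microorganisms which occasionally make very long runs and which prefer directions
indicated by a chemical gradient $c$.

Without bias, the limit is the fractional heat equation. This was shown by Mellet, Mischler, and Mouhot
\cite{MMM} with the Fourier-Laplace transform, and by Mellet \cite{Mellet} with the moment method.
Quantitative versions can be found in \cite{BM,CMT}. The limit of \eqref{kinetic} is due to
Aceves-S\'anchez and Schmeiser \cite[Theorem 1]{AS} (see \cite{BNU} for a related chemotaxis model). They
prove weak* convergence for $f^{in}\in L^2(\dd v\dd x/M)$ with $(1+|v|)f^{in}\in L^1_+(\dd v\dd x)$, in
each of three cases:
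\begin{itemize}
\item[\bf A:] $c$ is constant and $(1+|v|+|v'|)\Phi$ is bounded;
\item[\bf B:] $c$ is constant, $\Phi$ is bounded, and $\sigma=0$;
\item[\bf C:] $c\in W^{1,\infty}$, and $(1+|v|+|v'|)\Phi$ is bounded and Lipschitz in $c$.
\end{itemize}
Their proof constructs the equilibrium of the full collision operator and bounds its derivatives in $x$ and
$t$. With a coercivity inequality from \cite{DGP}, this leads to entropy and remainder estimates, which are
complemented by a moment bound. A weak limit is then identified by the method of \cite{MMM} in cases A and
B, and by that of \cite{Mellet} in case C. We are not aware of another proof. The later work \cite{AM} on
external forces also relies on a perturbed equilibrium.

The proof below needs no perturbed equilibrium, entropy dissipation, moment bound, or compactness, and it
does not distinguish cases. Apart from a one-line bound for $Q_1$, all the estimates concern the unbiased
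equation, and they are obtained by conditioning on the first collision. Only textbook facts on semigroups
and on the Fourier transform are used without proof.

The overall strategy is borrowed from the work of Bardos and Ukai \cite{BU} on the Navier-Stokes limit (see
also \cite{GL}): a singular source term in the Duhamel formula is harmless if it is orthogonal to the
collision invariants. There this is shown by spectral analysis, which is replaced here by an elementary
computation. The origins of the other ingredients are indicated where they appear.

With the Fourier transform $\widehat\rho(k)=\int e^{-ik\cdot x}\rho\dd x$, the fractional Laplacian
$(-\Delta)^{\alpha/2}$ is the operator with symbol $|k|^\alpha$. We use the complex Hilbert spaces
$H=L^2(\dd v/M)$, with norm $\|\cdot\|$, and $X=L^2(\dd x;H)$. Our only hypothesis on the bias is that, for
some constant $\overline\Phi$,
\begin{equation}\label{hyp}
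  |\Phi|\le\overline\Phi\,,\qquad (1+|v|)^{1/2}|\sigma|\le\overline\Phi\,.
\end{equation}
It is obvious in case B, and it follows from $|\Phi(v',v,c)|\le C/(1+|v|)$ in cases A and C. It makes $Q_1$,
like $Q_0$, bounded on $X$ and on $L^1(\dd v\dd x)$, uniformly in $t$. For fixed $\eps$ and $f^{in}\in X$,
Picard iteration along characteristics therefore gives a unique solution $f_\eps\in C([0,\infty);X)$ of
\eqref{kinetic}, which is also the $L^1$ solution if $f^{in}$ is integrable. Thus the following statement
contains \cite[Theorem 1]{AS}.

\begin{theorem}\label{main}
Let \eqref{hyp} hold and let $f^{in}\in X$. Then there exist $\lambda>0$, depending only on $M$ and
$\overline\Phi$, and $\rho\in L^\infty_{loc}(\dd t;L^2(\dd x))$, such that for every $t>0$
\begin{equation}\label{result}
  \sup_{\eps>0}\|f_\eps(t)\|_X\le2e^{\lambda t}\|f^{in}\|_X\,,\qquad
  \lim_{\eps\to0}\|f_\eps(t)-\rho(t)M\|_X=0\,.
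\end{equation}
In particular, $f_\eps\to\rho M$ in $L^\infty((0,T);X)$ weak* for every $T<\infty$. The limit $\rho$ is a
distributional solution of
\begin{equation}\label{macro}
  \partial_t\rho+\nabla_x\cdot(\rho u(c))+A(-\Delta)^{\alpha/2}\rho=0\,,\qquad
  \rho(t=0)=\rho^{in}:=\int f^{in}\dd v\,,
\end{equation}
where
$$
  A=\gamma\int\frac{w_1^2|w|^{-N-\alpha}}{1+w_1^2}\dd w\,,\qquad u(c)=\int vQ_1(M)\dd v\,.
$$
\end{theorem}

Section 2 explains the idea and is not needed for the proof. The unbiased equation is estimated in Section
3, and its limit is computed in Section 4. The bias is added in Section 5.

\section{Formal asymptotics}

Let $U_\eps(t)$ be the solution operator of \eqref{kinetic} with $Q_1=0$, and let $E(t)$ be the fractional
heat semigroup, with symbol $e^{-A|k|^\alpha t}$. Variation of constants turns \eqref{kinetic} into
\begin{equation}\label{duhamel}
  f_\eps(t)=U_\eps(t)f^{in}+\int_0^t\frac1\eps\,U_\eps(t-s)\,Q_1(f_\eps)(s)\dd s\,.
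\end{equation}
Consider unbiased particles with initial distribution $h$. A particle collides for the first time at
$t=\eps^\alpha s$ with probability $e^{-s}\dd s$. By then it has moved by $\eps sv$, and its new velocity is
drawn from $M$. On the macroscopic time scale, $h$ is thus immediately replaced by
$$
  M\int_0^\infty e^{-s}\int h(x-\eps sv',v')\dd v'\dd s=M\,(\rho_h-\eps\nabla_x\cdot j_h+\dots)\,,
$$
which then evolves by $E(t)$. For $h=Q_1(f)$ the density $\rho_h$ vanishes, and the next term cancels the
factor $1/\eps$ in \eqref{duhamel}. Since the flux of $Q_1(\rho M)$ is $\rho u(c)$, we expect
\begin{equation}\label{mild}
  \rho(t)=E(t)\rho^{in}-\int_0^t\nabla_x\cdot E(t-s)\,(\rho u(c))(s)\dd s\,,
\end{equation}
the integral form of \eqref{macro}. The operator $\nabla_xE(t)$ has norm $Ct^{-1/\alpha}$ on $L^2(\dd x)$,
and this is integrable at $t=0$ because $\alpha>1$. The point of the proof is that $\eps^{-1}U_\eps(t)$
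obeys the same bound on the range of $Q_1$.

\section{Uniform bounds}

From now on $C$ denotes constants depending only on $M$ and $\overline\Phi$. We introduce the Hilbert space
$$
  H_*=\{h\in H:\ \rho_h=0\,,\ \|h\|_*<\infty\}\,,\qquad\|h\|_*:=\|(1+|v|)^{1/2}h\|\,,
$$
and $X_*=L^2(\dd x;H_*)$. We have $\|M\|=1$ and, since $\alpha>1$, $\|M\|_*<\infty$. The Cauchy-Schwarz
inequality gives
\begin{equation}\label{CS}
  \int|g|\dd v\le\|g\|\,,\qquad\int(1+|v|)|h|\dd v\le\|M\|_*\|h\|_*\,.
\end{equation}
By Fubini's theorem $Q_1(g)$ has zero density. Hence, by \eqref{hyp} and \eqref{CS},
\begin{equation}\label{Q1}
  Q_1:H\to H_*\,,\qquad\|Q_1(g)\|_*\le\overline\Phi\,(\|M\|_*+1)\,\|g\|\,,
\end{equation}
for all $(x,t)$. Nothing else about the bias will be needed.

The tail of $M$ enters through a scaling computation from \cite{MMM}. If $\psi$ is continuous and
$0\le\psi(z)\le\min\{z^2,2\}$, then
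\begin{equation}\label{scaling}
  \int\psi(v\cdot\xi)M\dd v=\gamma|\xi|^\alpha\int\frac{\psi(w_1)}{|w|^{N+\alpha}}\dd w+O(|\xi|^2)\,,
  \qquad\xi\in\R^N\,.
\end{equation}
Indeed, by \eqref{tail}, replacing $M$ by $\gamma|v|^{-N-\alpha}$ changes the left hand side by at most
$|\xi|^2\int_{|v|<1}|v|^2(M+\gamma|v|^{-N-\alpha})\dd v=C|\xi|^2$, and it remains to apply an orthogonal
transformation and a dilation to $v$. With the notation
$$
  \widetilde g(\xi)=\int e^{-iv\cdot\xi}g\dd v\,,\qquad r=r(\xi)=\min\{|\xi|,1\}\,,
$$
this implies, for some $\kappa_0\in(0,1]$,
\begin{equation}\label{char}
  1-|\widetilde M(\xi)|\ge\kappa_0\,r(\xi)^\alpha\,.
\end{equation}
To see this, note that $\widetilde M(\xi)=\int\cos(v\cdot\xi)M\dd v$, so that
$(1-|\widetilde M|)/r^\alpha$ is continuous and positive for $\xi\ne0$. It has a positive limit as
$\xi\to0$, by \eqref{scaling} with $\psi(z)=1-\cos z$, and it tends to $1$ as $|\xi|\to\infty$, by the
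Riemann-Lebesgue lemma.

Since $g\mapsto\rho_gM$ is an orthogonal projection in $H$ and multiplication by $iv\cdot\xi$ is
skew-adjoint, $L_\xi=Q_0-iv\cdot\xi$ generates a contraction semigroup $S_\xi(\tau)$ on $H$. The solution
operator of \eqref{kinetic} with $Q_1=0$ is given by
\begin{equation}\label{US}
  \widehat{U_\eps(t)g}\,(k)=S_{\eps k}(t/\eps^\alpha)\,\widehat g(k)\,.
\end{equation}
The function $g_0(s)=e^{-s(1+iv\cdot\xi)}g$, describing the particles which have not yet collided, solves
$\partial_sg_0=L_\xi g_0-e^{-s}\widetilde g(s\xi)M$. Variation of constants yields the \emph{first collision
formula}
\begin{equation}\label{first}
  S_\xi(\tau)g=e^{-\tau(1+iv\cdot\xi)}g+\int_0^\tau e^{-s}\,\widetilde g(s\xi)\,S_\xi(\tau-s)M\dd s\,,
  \qquad g\in H\,.
\end{equation}

\begin{lemma}\label{decay}
There exists $\kappa\in(0,1/2]$ such that, for all $\xi\in\R^N$ and $\tau>0$,
\begin{itemize}
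\item[\emph{(i)}] $\|S_\xi(\tau)g\|\le Ce^{-\kappa r^\alpha\tau}\|g\|$ for $g\in H$,
\item[\emph{(ii)}] $\|S_\xi(\tau)h\|\le C\tau^{-1/\alpha}\|h\|_*$ for $h\in H_*$.
\end{itemize}
\end{lemma}

\begin{proof}
We apply \eqref{first} three times. First let $g=M$ and $\tau\ge1$. By \eqref{char}, and since
$r(s\xi)\ge s\,r(\xi)$ for $0\le s\le1$,
$$
  \|S_\xi(\tau)M\|\le e^{-\tau}+\int_0^\tau e^{-s}|\widetilde M(s\xi)|\dd s\le1-\kappa_1r^\alpha\,,\qquad
  \kappa_1:=\kappa_0\int_0^1s^\alpha e^{-s}\dd s\,.
$$
Next let $\|g\|=1$, so that $|\widetilde g|\le1$ by \eqref{CS}. Using the previous estimate for $s\le1$ and
contractivity for $s>1$,
$$
  \|S_\xi(2)g\|\le e^{-2}+\int_0^2e^{-s}\|S_\xi(2-s)M\|\dd s\le1-2\kappa r^\alpha\,,\qquad
  2\kappa:=(1-e^{-1})\kappa_1\,.
$$
By the semigroup property, the norm of $S_\xi(\tau)$ is at most
$e^{-2\kappa r^\alpha\lfloor\tau/2\rfloor}\le e^{1-\kappa r^\alpha\tau}$, which is (i).

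Finally let $h\in H_*$. From $\rho_h=0$ and \eqref{CS} we get
\begin{equation}\label{htilde}
  |\widetilde h(s\xi)|=\left|\int(e^{-isv\cdot\xi}-1)h\dd v\right|
  \le\int\min\{s|v||\xi|,2\}\,|h|\dd v\le C(1+s)\,r\,\|h\|_*\,.
\end{equation}
We insert this and (i) in \eqref{first}, and use $\kappa r^\alpha\le1/2$:
$$
  \|S_\xi(\tau)h\|\le\left(e^{-\tau}+Cre^{-\kappa r^\alpha\tau}\int_0^\infty(1+s)e^{-s/2}\dd s\right)
  \|h\|_*\,.
$$
This proves (ii), because $\tau^{1/\alpha}e^{-\tau}$ and $(r^\alpha\tau)^{1/\alpha}e^{-\kappa r^\alpha\tau}$
are bounded.
\end{proof}

By \eqref{US} and the Plancherel identity, contractivity and (ii) become
\begin{equation}\label{uniform}
  \|U_\eps(t)g\|_X\le\|g\|_X\,,\qquad\|\eps^{-1}U_\eps(t)h\|_X\le Ct^{-1/\alpha}\|h\|_{X_*}\,,
\end{equation}
for all $g\in X$, $h\in X_*$, and $\eps,t>0$.

\begin{remark}
Mode-by-mode decay rates of the type (i) have been derived by hypocoercivity in \cite{BDL}. Iteration of
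\eqref{first} produces the Wild sum, on which the analysis of the unbiased equation in \cite{CMT} is based.
\end{remark}

\section{Rigorous asymptotics without bias}

Recall that $E(t)$ is the operator with symbol $e^{-A|k|^\alpha t}$. The two quantities estimated in
\eqref{uniform} have the limits predicted in Section 2.

\begin{lemma}\label{limit}
Let $t>0$, $g\in X$, and $h\in X_*$. Then, strongly in $X$ as $\eps\to0$,
$$
  U_\eps(t)g\to M\,E(t)\rho_g\,,\qquad\eps^{-1}U_\eps(t)h\to-M\,\nabla_x\cdot E(t)j_h\,.
$$
\end{lemma}

\begin{proof}
We set
$$
  G=\frac{M}{1+iv\cdot\xi}\,,\qquad
  a=\|G-M\|^2=\int\frac{(v\cdot\xi)^2}{1+(v\cdot\xi)^2}M\dd v=A|\xi|^\alpha+O(|\xi|^2)\,,
$$
where the last equality is \eqref{scaling}. The function $G$ is in the domain of $L_\xi$, and $\rho_G=1-a$
since $M$ is even. Therefore $L_\xi G=\rho_GM-M=-aM$, i.e., $(L_\xi+a)G=a(G-M)$, and
$$
  \|S_\xi(\tau)G-e^{-a\tau}G\|=\left\|\int_0^\tau ae^{-a(\tau-s)}S_\xi(s)(G-M)\dd s\right\|\le\sqrt a\,.
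$$
Replacing $G$ by $M$ in the two terms on the left gives
\begin{equation}\label{SM}
  \|S_\xi(\tau)M-e^{-a\tau}M\|\le3\sqrt a\qquad\mbox{for all }\tau\ge0\,.
\end{equation}

Now fix $k$, and let $\xi=\eps k$ and $\tau=t/\eps^\alpha$. Then $a\to0$ and $a\tau\to A|k|^\alpha t$ as
$\eps\to0$. For the moment let $g\in H$ and $h\in H_*$. For every fixed $s>0$,
$$
  S_\xi(\tau-s)M\to e^{-A|k|^\alpha t}M\,,\qquad\widetilde g(s\xi)\to\rho_g\,,\qquad
  \eps^{-1}\widetilde h(s\xi)\to-is\,k\cdot j_h\,.
$$
The first limit follows from \eqref{SM}. The others hold because, by \eqref{CS}, $\widetilde g$ is
continuous and $\widetilde h$ is differentiable with $\widetilde h(0)=0$, $\nabla\widetilde h(0)=-ij_h$.
The three quantities are bounded by $1$, by $\|g\|$, and by $C(1+s)|k|\|h\|_*$, respectively (see
\eqref{htilde}). Since $\eps^{-1}e^{-\tau}\to0$ and $\int_0^\infty e^{-s}\dd s=\int_0^\infty se^{-s}\dd s=1$,
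dominated convergence in \eqref{first} shows
$$
  S_\xi(\tau)g\to\rho_g\,e^{-A|k|^\alpha t}M\,,\qquad
  \eps^{-1}S_\xi(\tau)h\to-ik\cdot j_h\,e^{-A|k|^\alpha t}M\qquad\mbox{in }H\,.
$$
For $g\in X$ and $h\in X_*$ we apply this to $\widehat g(k)$ and $\widehat h(k)$. The result follows from
\eqref{US} by dominated convergence in $L^2(\dd k;H)$, with the majorants $\|\widehat g(k)\|$ and, by Lemma
\ref{decay}~(ii), $Ct^{-1/\alpha}\|\widehat h(k)\|_*$.
\end{proof}

\begin{remark}
The approximate eigenfunction $G$ is the dual counterpart, in Fourier variables, of the modified test
function of \cite{Mellet}. It also underlies the Hilbert expansion of \cite{BMP}, and it serves here as an
explicit substitute for the exact fluid mode of \cite{BM}.
\end{remark}

\section{Rigorous asymptotics with bias}

We now prove Theorem \ref{main}. Denote by $Q_1^s$ the operator $Q_1$ with the field $c(\cdot,s)$. By
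\eqref{Q1} it maps $X$ to $X_*$ with norm at most $C$. For $0<s<t$ and $g\in X$ we define
$$
  K_\eps(t,s)g=\eps^{-1}U_\eps(t-s)Q_1^s(g)\,,\qquad
  K_0(t,s)g=-M\,\nabla_x\cdot E(t-s)j_{Q_1^s(g)}\,,
$$
and $U_0(t)g=M\,E(t)\rho_g$. Lemma \ref{limit} says that $U_\eps(t)g\to U_0(t)g$ and
$K_\eps(t,s)g\to K_0(t,s)g$ in $X$. The bounds \eqref{uniform} pass to these limits, so that
\begin{equation}\label{K}
  \|U_\eps(t)g\|_X\le\|g\|_X\,,\qquad\|K_\eps(t,s)g\|_X\le C_0(t-s)^{-1/\alpha}\|g\|_X
  \qquad\mbox{for all }\eps\ge0\,,
\end{equation}
with $C_0$ depending only on $M$ and $\overline\Phi$. Consider, for $\eps\ge0$, the Volterra equation
\begin{equation}\label{volterra}
  f_\eps(t)=U_\eps(t)f^{in}+\int_0^tK_\eps(t,s)f_\eps(s)\dd s\,.
\end{equation}
For $\eps>0$ it is satisfied by the solution of \eqref{kinetic}, being the variation of constants formula
with the source $\eps^{-1}Q_1(f_\eps)\in L^\infty_{loc}(\dd t;X)$. For $\eps=0$ it will define $f_0$.

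Since $\alpha>1$, we can fix $\lambda>0$ such that $C_0\int_0^\infty s^{-1/\alpha}e^{-\lambda s}\dd s\le1/2$.
For any $T<\infty$, equip the bounded measurable functions $f:(0,T)\to X$ with the norm
$\sup_te^{-\lambda t}\|f(t)\|_X$. On this Banach space, the integral operator in \eqref{volterra} has norm
at most $1/2$. Hence \eqref{volterra} has, for every $\eps\ge0$, the unique solution
$$
  f_\eps=\sum_{n=0}^\infty f_\eps^n\,,\qquad f_\eps^0(t)=U_\eps(t)f^{in}\,,\qquad
  f_\eps^{n+1}(t)=\int_0^tK_\eps(t,s)f_\eps^n(s)\dd s\,,
$$
and
\begin{equation}\label{geometric}
  \|f_\eps^n(t)\|_X\le2^{-n}e^{\lambda t}\|f^{in}\|_X\,.
\end{equation}
Summation gives the bound in \eqref{result}, also for $f_0$.

We claim that $f_\eps^n(t)\to f_0^n(t)$ in $X$ for every $n$ and every $t>0$. For $n=0$ this is Lemma
\ref{limit}. If it holds for $n$, then the integrand in
$$
  f_\eps^{n+1}(t)-f_0^{n+1}(t)=\int_0^t\Big[K_\eps(t,s)\big(f_\eps^n(s)-f_0^n(s)\big)
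  +\big(K_\eps(t,s)-K_0(t,s)\big)f_0^n(s)\Big]\dd s
$$
tends to zero for every $s\in(0,t)$. By \eqref{K} and \eqref{geometric}, its norm is at most
$4C_0(t-s)^{-1/\alpha}e^{\lambda t}\|f^{in}\|_X$, and dominated convergence gives the claim for $n+1$. The
series converges uniformly in $\eps$ by \eqref{geometric}, whence $f_\eps(t)\to f_0(t)$ in $X$ for every
$t>0$. Testing with an element of $L^1((0,T);X)$ and using dominated convergence once more, we obtain the
weak* convergence.

It remains to identify $f_0$. The values of $U_0$ and $K_0$ are functions of $x$ multiplied by $M$, so that
$f_0=\rho M$ with $\|\rho(t)\|_{L^2(\dd x)}=\|f_0(t)\|_X\le2e^{\lambda t}\|f^{in}\|_X$. The flux of
$Q_1(\rho M)$ is $\rho u(c)$, where $u(c)$ is bounded by \eqref{CS} and \eqref{Q1}. Thus \eqref{volterra}
with $\eps=0$ is \eqref{mild}. After Fourier transformation, this is the variation of constants formula for
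the ordinary differential equations
$$
  \partial_t\widehat\rho+A|k|^\alpha\widehat\rho=-ik\cdot\widehat{\rho u(c)}\,,\qquad
  \widehat\rho(t=0)=\widehat{\rho^{in}}\,,
$$
for almost every $k$. We multiply by the complex conjugate of $\widehat\varphi$, where
$\varphi\in C_0^\infty(\R^N\times[0,\infty))$ is real, and integrate with respect to $t$ and $k$. An
integration by parts in $t$ and the Plancherel identity give
$$
  \int_0^\infty\!\!\int\rho\left(\partial_t\varphi+u(c)\cdot\nabla_x\varphi
  -A(-\Delta)^{\alpha/2}\varphi\right)\dd x\dd t+\int\rho^{in}\varphi(t=0)\dd x=0\,.
$$
So $\rho$ solves \eqref{macro} in the sense of distributions, and Theorem \ref{main} is proved. \qed

\end{document}
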